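\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prob}{Problem}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{K\"ahler metrics admitting a non-affine c-projective vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give local normal forms for the K\"ahler metrics of every dimension and signature that admit a non-affine c-projective vector field. This c-projective version of Lie's problem had been solved in real dimension four only. We also answer a question of Calderbank, Eastwood, Matveev and Neusser: a nonflat c-projective structure can have a nonlinearizable symmetry if it is smooth, but not if it is real-analytic.
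\end{abstract}

\section{Introduction}
\subsection{Main definitions and results}

Let $(M,J)$ be a connected complex manifold of complex dimension $n\ge2$. All objects are $C^\infty$, and K\"ahler metrics may have any signature. We multiply tangent vectors by complex numbers using $J$. Traces are complex traces, functions are identified with scalar endomorphisms, and $gE$ stands for $g(E\,\cdot,\cdot)$. In holomorphic coordinates, a vector field is written as its $(1,0)$-part.

\begin{Def}
Two torsion-free connections preserving $J$ are \emph{c-projectively equivalent} if their difference is $\varphi(X)Y+\varphi(Y)X$ for a complex-linear $1$-form $\varphi$. An equivalence class is a \emph{c-projective structure}; it is \emph{flat} if it is locally isomorphic to that of $\C P^n$. A holomorphic vector field is \emph{c-projective} if its flow preserves the class.
\end{Def}

A K\"ahler metric has the c-projective structure of its Levi-Civita connection $\nabla$. The trivial c-projective vector fields are the \emph{affine} ones, which preserve $\nabla$. Throughout, affine fields, homotheties and Killing fields are understood to be holomorphic.

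In 1882 Lie \cite{Lie} asked for the surface metrics with a projective vector field; see \cite{M,MMS} for the answer. The K\"ahler version of his question is the following.

\begin{Prob}
Describe, near a generic point, all K\"ahler metrics admitting a non-affine c-projective vector field.
\end{Prob}

For $n=2$ this was done in \cite{BMMR}, and refined in \cite{MSV}. To our knowledge only special cases were known for $n\ge3$; we recall them in \S\ref{new}. The second problem, posed in \cite{CEMN}, concerns the points where the field vanishes. A vector field is \emph{linearizable} at a zero if it is linear in some smooth coordinates centred there.

\begin{Prob}
Do nonlinearizable c-projective vector fields exist on nonflat c-projective structures?
\end{Prob}

To state our answers we need the following model, taken from \cite{ACG,BMR}. Let $1\le\ell\le n$. Let $(S,g_c,\omega_c)$ be a K\"ahler manifold of complex dimension $n-\ell$ with a parallel Hermitian (that is, complex-linear and self-adjoint) endomorphism $A_c$. Let $\rho_1,\dots,\rho_\ell$ be coordinates on a domain in $\R^\ell$, each either real or a member of a complex-conjugate pair. Their values must differ from each other and from the eigenvalues of $A_c$. Put
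\[
\mu=\sum_i\rho_i,\quad \chi(t)=\prod_i(t-\rho_i),\quad \chi_i(t)=\frac{\chi(t)}{t-\rho_i},\quad
\Delta_i=\chi_i(\rho_i),\quad f_i=\frac{F_i(\rho_i)}{\Delta_i}.
\]
The $F_i$ are nowhere vanishing functions of one variable. They are real for real $\rho_i$, and holomorphic with $F_j(\bar t)=\overline{F_i(t)}$ if $\rho_j=\bar\rho_i$.

Let $\cP$ be the space of real polynomials of degree $<\ell$. Each $P\in\cP$ is a linear function $x_P$ on $\cP^*$. Choose $1$-forms $\alpha_P$ on $S$, linear in $P$, with $d\alpha_P=\omega_cP(A_c)$. Set $\theta_P=dx_P+\alpha_P$ and, extending linearly to polynomials with variable complex coefficients, $\theta_i=\theta_{\chi_i}$. Then
\begin{equation}\label{model}
g=\sum_i\Big(\frac{d\rho_i^2}{f_i}+f_i\,\theta_i^2\Big)+g_c\,\chi(A_c),\qquad
\omega=\sum_i\theta_i\wedge d\rho_i+\omega_c\,\chi(A_c)
\end{equation}
is a K\"ahler structure on the product of the $\rho$-domain, $\cP^*$ and $S$. We call the data $(F_i,A_c)$ \emph{polynomial} if all $F_i$ equal one polynomial $F$ of degree $\le\ell+1$, and $F(A_c)=0$.

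\begin{Th}\label{th1}
Let $v$ be a non-affine c-projective vector field of a K\"ahler metric $g$. Then, near every point of an open dense set, $g$ and a nonzero constant multiple of $v$ are as in one of the following cases.
\begin{enumerate}
\item {\rm\bf (Riccati Case)} The metric is \eqref{model} with non-polynomial data. There are $q(t)=t^2+\varepsilon$ with $q(\rho_i)\ne0$, and $\kappa\in\R$, such that each $F_i$ is a constant multiple of a local branch of
\begin{enumerate}
\item $F=(t-1)^{(\ell+1-\kappa)/2}\,(t+1)^{(\ell+1+\kappa)/2}$, \ where $\varepsilon=-1$; or
\item $F=t^{\ell+1}e^{\kappa/t}$, \ where $\varepsilon=0$; or
\item $F=(t^2+1)^{(\ell+1)/2}e^{-\kappa\arctan t}$, \ where $\varepsilon=1$.
\end{enumerate}
The manifold $S$ carries an affine vector field $v_c$ with
\begin{equation}\label{block}
L_{v_c}A_c=-q(A_c),\qquad L_{v_c}g_c=g_c\big((\ell-1)A_c-\kappa\big).
\end{equation}
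The field $v$ projects to $v_c$, and its remaining components are
\begin{equation}\label{field}
v(\rho_i)=-q(\rho_i),\qquad v(x_P)=x_{DP}+b_P .
\end{equation}
Here $DP=((\ell-1)t-\kappa)P-qP'\in\cP$, and $b_P$ is a primitive, linear in $P$, of the closed form $\alpha_{DP}-L_{v_c}\alpha_P$ on $S$.

\item {\rm\bf (Polynomial Case)} The metric is \eqref{model} with polynomial data and $\deg F=\ell+1$. The field is $v=\sum_if_i\,\p_{\rho_i}+k$, where $k$ is a Killing field.

\item {\rm\bf (Cone Case)} In holomorphic coordinates, $g$ has the K\"ahler potential
\begin{enumerate}
\item $\Phi=\pm|z_1|^2+\Psi(z_2,\dots,z_n)$, \ and we put $u=z_1$; or
\item $\Phi=2\re(z_1\bar z_2)+\Psi(z_2,\dots,z_n)$, \ and we put $u=z_2$,
\end{enumerate}
where $\Psi(\lambda z)=|\lambda|^2\Psi(z)$ for $\lambda\in\C$ near $1$. The field is $v=u\,\xi+k$, where $\xi=\sum_jz_j\p_{z_j}$ and $k$ is an affine field.
\end{enumerate}
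Conversely, in each case $v$ is a non-affine c-projective vector field. No metric belongs to two of the three cases.
\end{Th}

\begin{Rem}
If $g$ is definite, then $S$ is a product of K\"ahler manifolds $(S_r,g_r)$ on which $A_c=r\cdot\Id$. In the Polynomial Case, $r$ runs over real roots of $F$ and the $g_r$ are arbitrary. In the Riccati Case, $r$ runs over real roots of $q$, and \eqref{block} says that $v_c=\sum v_r$ with $L_{v_r}g_r=\lambda_rg_r$, $\lambda_r=(\ell-1)r-\kappa$. Where $v_r\neq0$, take holomorphic coordinates with $v_r=\p_{z_1}$. Then $g_r$ has a potential $e^{\lambda_r\re z_1}\Psi(\im z_1,z_2,\dots)$ with arbitrary $\Psi$. So the definite metrics are given by formulas with free functions.

In indefinite signature $A_c$ may have Jordan blocks. There we regard the affine data $(S,g_c,A_c,v_c)$ as given and do not classify them further, as is done for $(S,g_c,A_c)$ in \cite{BMR}. For parallel endomorphisms, see \cite{Boubel}.
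\end{Rem}

The next theorem lists all c-projective vector fields of these metrics. We work on a small ball, and $\cA$ denotes the solution space of the linear equation \eqref{main} below, whose nondegenerate elements parametrize the K\"ahler metrics c-projectively equivalent to $g$.

\begin{Th}\label{th2}
\begin{enumerate}
\item In the Riccati Case $\dim\cA=2$, and every c-projective field is a multiple of $v$ plus a Killing field. The Killing fields preserving all $\rho_i$ form a space of dimension $\ell+d$, where $d$ is the dimension of the space of Killing fields of $S$ preserving $A_c$. There are no others unless $q(\kappa/(\ell+1))=0$, and then there is at most one more independent one.

The field $v$ is affine for some K\"ahler metric c-projectively equivalent to $g$ if and only if $q$ has a real root that is not an eigenvalue of $A_c$.
\item In the Polynomial Case the c-projective fields are the sums of a Killing field and a field $\grad\tr A'$ with $A'\in\cA$.
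\item In the Cone Case they are the sums of an affine field and a field $u'\xi$, where $u'$ is holomorphic and $\nabla du'=0$.
\end{enumerate}
\end{Th}

Theorems \ref{th1} and \ref{th2} solve Problem 1. The last theorem solves Problem 2; it does not assume that the structure comes from a metric.

\begin{Th}\label{th3}
\begin{enumerate}
\item If a c-projective vector field is not linearizable at its zero $o$, then the Weyl tensor of the structure vanishes to infinite order at $o$. If the structure is real-analytic, it is flat.
\item For every $n\ge2$ there is a smooth c-projective structure with such a field that is not flat in any neighbourhood of $o$. For $n\ge5$ it can be taken to be the structure of an indefinite K\"ahler metric.
\end{enumerate}
\end{Th}

\subsection{New ideas compared with \cite{M,BMMR,BMR}}\label{new}

Our starting point is the method of Matveev \cite{M}, which has roots in work of Fubini and Solodovnikov. The metrics in a projective class solve a linear system of finite type, and a symmetry $v$ acts on its solution space by the Lie derivative. On an invariant plane, this action turns the second-order equations for $v$ into first-order ones. These can be integrated after a normal form for a pair of equivalent metrics is substituted. The method was transferred to K\"ahler surfaces in \cite{BMMR}.

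In \cite{M} any invariant plane will do, because nonzero solutions are nondegenerate almost everywhere. In higher dimensions an invariant plane may consist of degenerate solutions. We therefore use the invariant subspace generated by the given metric. As a result, Theorem \ref{th1} describes that metric itself, and not only some member of its class.

If this subspace is a plane, we arrive at \eqref{block} and \eqref{field}. The closest earlier result is in \cite[\S5]{BMR}, which treats the situation forced by compactness: $q$ has two real roots and the $\rho_i$ are real. The function in Case 1(a), and examples of every dimension and signature, are due to that paper. We treat all $q$ and all eigenvalues, and obtain necessary and sufficient conditions.

If the subspace is larger, a theorem of \cite{FKMR} gives an additional equation containing a constant $B$. For definite metrics, the c-projective fields in this situation were studied in \cite{MR}, and the link with polynomial data is known from \cite{ACG,CMR}. In \cite{MR} the case $B=0$ is avoided by a change of metric. In indefinite signature we must deal with a parallel vector field that may be null. The new step is Lemma \ref{cone}: such a metric is always a cone.

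Concerning Problem 2, it was known that a field with vanishing $1$-jet at a point forces flatness \cite{MN}. Following curvature along a distinguished curve through the zero is a technique of \cite{NO,FM,CM,MN}. We apply it to Taylor coefficients: a nonzero coefficient would produce an infinite Jordan chain in a finite-dimensional space.

\section{Schema of the proof of Theorem \ref{th1}}

\subsection{General theory}\label{general}

Let $h(X,Y)=g(X,Y)+i\,g(X,JY)$; this Hermitian form is complex-linear in $X$. Denote by $\cA$ the space of Hermitian endomorphisms $A$ with
\begin{equation}\label{main}
(\nabla_XA)Y=h(Y,X)\Lambda+h(Y,\Lambda)X,\qquad \Lambda=\tfrac12\grad\tr A .
\end{equation}
The space $\cA$ is finite-dimensional and contains $\Id$. A solution that is scalar on an open set is a constant multiple of $\Id$. We use four known facts.

\medskip\noindent{\bf (A)} (See \cite{CEMN} or \cite[\S5]{BMR}.) Put $\sigma=g^{-1}|\det_\R g|^{1/(2n+2)}$. The space $\cA\sigma$ of weighted tensors depends only on the c-projective structure. Its nondegenerate elements are exactly the tensors $\sigma$ of the K\"ahler metrics in the class.

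\medskip\noindent{\bf (B)} (Same references.) For a holomorphic field $v$, define \emph{the tensor $A$ of $v$} by
\begin{equation}\label{tensor}
L_vg=-g(A+\tr A).
\end{equation}
Then $v$ is c-projective if and only if $A\in\cA$, and in this case
\begin{equation}\label{conn}
(L_v\nabla)(X,Y)=-h(X,\Lambda)Y-h(Y,\Lambda)X .
\end{equation}
In particular, $v$ is affine if and only if $\Lambda=0$.

\medskip\noindent{\bf (C)} (\cite[Theorems 1.5 and 1.6]{BMR}; \cite{ACG} for definite metrics.) Let $A\in\cA$ be non-parallel. Near every point of an open dense set, $(g,\omega)$ has the form \eqref{model}, and
\[
d\rho_i\circ A=\rho_i\,d\rho_i,\qquad \theta_i\circ A=\rho_i\,\theta_i,\qquad A|_{\mathcal H}=A_c .
\]
Here $\mathcal H\cong TS$ is the common kernel of all $d\rho_i$ and $\theta_i$. Conversely, these formulas always define a K\"ahler structure and a solution $A$. Note that $\tr A-\mu$ is constant, $2\Lambda=\sum f_i\p_{\rho_i}$, and $d\rho_i\circ J=\pm f_i\theta_i$.

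\medskip\noindent{\bf (D)} (\cite[Theorem 3]{FKMR}, any signature.) Suppose that $\dim\cA\ge3$ and that some solution is not parallel. Then there is a constant $B$ such that every $A\in\cA$ satisfies
\begin{equation}\label{ext}
\nabla\Lambda=B(A+\tr A)+m
\end{equation}
with a constant $m$ depending on $A$.

\medskip
For fixed $B$, condition \eqref{ext} is linear in $(A,m)$ and holds for $A=\Id$. A single non-scalar solution of \eqref{ext} determines $B$.

\subsection{How to reduce Theorem \ref{th1} to first-order systems}\label{reduce}

Let $v$ be c-projective and non-affine, with tensor $A$. Equation \eqref{tensor} is equivalent to $L_v\sigma=A\sigma$. By (A), the Lie derivative preserves $\cA\sigma$. So it induces the linear map
\begin{equation}\label{action}
\mathcal L:\cA\to\cA,\qquad \mathcal LA'=L_vA'+A'A .
\end{equation}
We have $\mathcal L\,\Id=A$. Put $A_2=\mathcal LA=L_vA+A^2$. There are two possibilities.

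\medskip\noindent{\bf The solutions $\Id,A,A_2$ are dependent.} Then $L_vA=-q(A)$ for a monic real quadratic polynomial $q$. Rescale $v$ and subtract a constant from $A$ so that $q=t^2+\varepsilon$ with $\varepsilon\in\{-1,0,1\}$. In the coordinates of (C) we obtain
\begin{equation}\label{system}
L_vJ=0,\qquad L_vA=-q(A),\qquad L_vg=-g(A+\mu+\kappa),\qquad\kappa\in\R .
\end{equation}
We solve this system in \S\ref{plane}. If the data are not polynomial, this gives the Riccati Case. If they are polynomial, then $A$ satisfies \eqref{ext} by \S\ref{poly}. Hence so does $A_2$, with the same $B$.

\medskip\noindent{\bf They are independent.} Then $A$ and $A_2$ satisfy \eqref{ext} with the same $B$, by (D).

\medskip
It thus remains to treat the situation in which both $A$ and $A_2$ satisfy \eqref{ext}. In \S\ref{large} we show that $B\ne0$ gives the Polynomial Case and $B=0$ gives the Cone Case. The converse statements are checked along the way. That the cases exclude each other is shown in Section \ref{pr2}.

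\section{Calculations related to the proof of Theorem \ref{th1}}

For non-real $\rho_i$, we write $\p_i=\p_{\rho_i}$ for the Wirtinger derivative. The calculations are the same for real and non-real $\rho_i$.

\subsection{Solution of the system \eqref{system}}\label{plane}

\begin{Lemma}\label{ric}
Let $(g,\omega,A)$ be as in {\rm(C)}, with $q(\rho_i)\ne0$. A vector field $v$ satisfies \eqref{system} if and only if
\begin{equation}\label{ode}
q\,F_i'=\big((\ell+1)t-\kappa\big)F_i\qquad(i=1,\dots,\ell),
\end{equation}
$v$ projects to a holomorphic field $v_c$ satisfying \eqref{block}, and \eqref{field} holds.
\end{Lemma}

\begin{proof}
We first record what follows from $v(\rho_i)=-q(\rho_i)$ alone. Since $q(a)-q(b)=(a+b)(a-b)$,
\begin{align}
L_vd\rho_i&=-2\rho_i\,d\rho_i,& v(\Delta_i)&=-\big((\ell-2)\rho_i+\mu\big)\Delta_i,\label{id1}\\
v(\chi)-q\chi'&=-(\ell t+\mu)\chi,& v(\chi_i)+D\chi_i&=(\rho_i-\mu-\kappa)\chi_i.\label{id2}
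\end{align}
Here $v$ differentiates the coefficients of a polynomial in $t$. By \eqref{id1}, equation \eqref{ode} is equivalent to
\begin{equation}\label{vf}
v(f_i)=(\mu+\kappa-3\rho_i)f_i .
\end{equation}
The $\chi_i$ form a basis of $\cP\otimes\C$ at each point. So, by the second identity in \eqref{id2},
\begin{equation}\label{vtheta}
L_v\theta_i=(\rho_i-\mu-\kappa)\theta_i\ \text{ for all }i
\iff L_v\theta_P=\theta_{DP}\ \text{ for all }P\in\cP .
\end{equation}
Suppose also that $v$ projects to a field $v_c$ on $S$. Then the right-hand condition reads
$d(v(x_P)-x_{DP})=\alpha_{DP}-L_{v_c}\alpha_P$, which is the second equation of \eqref{field}. If moreover $L_{v_c}A_c=-q(A_c)$, then the first identity in \eqref{id2} gives
\begin{equation}\label{vblock}
L_v\big(g_c\chi(A_c)\big)=\big(L_{v_c}g_c-g_c(\ell A_c+\mu)\big)\chi(A_c).
\end{equation}
The same holds with $\omega_c$ in place of $g_c$.

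\emph{Necessity.} Assume \eqref{system}. Then $v(\tr A^k)=-k\tr(A^{k-1}q(A))$ for all $k\geq1$. By the Vandermonde determinant, every eigenvalue $\lambda$ of $A$ satisfies $v(\lambda)=-q(\lambda)$. This gives the first equation of \eqref{field}, and shows that the eigenvalues of $A_c$ are roots of $q$.

Let $E$ be the projector along $\mathcal H$ onto $\mathcal H^\perp$, the tangent space of the fibres of the projection to $S$. Differentiating $[E,A]=0$ gives $[L_vE,A]=0$. The spectra of $A$ on $\mathcal H$ and $\mathcal H^\perp$ are disjoint, so $L_vE$ is block-diagonal. Differentiating $E^2=E$ shows that it is block-off-diagonal. Hence $L_vE=0$, and $v$ projects to a field $v_c$ on $S$. This field is holomorphic and satisfies $L_{v_c}A_c=-q(A_c)$.

Restricting the last equation of \eqref{system} to $\mathcal H$ and using \eqref{vblock}, we get the second equation of \eqref{block}. Next, differentiate $f_i=g^{-1}(d\rho_i,d\rho_i)$ along $v$:
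\[
v(f_i)=(\rho_i+\mu+\kappa)f_i-4\rho_if_i .
\]
This is \eqref{vf}, so \eqref{ode} holds. Finally, differentiating $\theta_i=\pm f_i^{-1}d\rho_i\circ J$ gives the left-hand condition in \eqref{vtheta}.

\emph{Sufficiency.} By \eqref{block},
$L_{v_c}(\omega_cP(A_c))=\omega_c\,(DP)(A_c)$. So $\alpha_{DP}-L_{v_c}\alpha_P$ is closed, and \eqref{field} defines a vector field $v$. By \eqref{id1}, \eqref{vf} and \eqref{vtheta}, $L_v$ multiplies each of
\[
d\rho_i^2/f_i,\qquad f_i\theta_i^2,\qquad \theta_i\wedge d\rho_i
\]
by $-(\rho_i+\mu+\kappa)$. By \eqref{vblock}, it multiplies the last terms of $g$ and $\omega$ by $-(A_c+\mu+\kappa)$. Thus $L_vg=-g(A+\mu+\kappa)$ and $L_v\omega=-\omega(A+\mu+\kappa)$, whence $L_vJ=0$. The flow preserves the lines spanned by $d\rho_i$ and by $\theta_i$, and therefore $L_vA=-q(A)$.
\end{proof}

The solutions of \eqref{ode} are the constant multiples of the functions 1(a)--1(c). A holomorphic field satisfying \eqref{block} is affine, since $L_{v_c}g_c$ is parallel. The tensor of a field satisfying \eqref{system} differs from $A$ by a constant. By (B), such a field is c-projective and not affine. This settles the Riccati Case in both directions.

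\subsection{The equation \eqref{ext} for the metric \eqref{model}}\label{poly}

\begin{Lemma}[cf.\ \cite{ACG,CMR}]\label{pol}
The solution $A$ from {\rm(C)} satisfies \eqref{ext} for some constants $B,m$ if and only if the data are polynomial. The coefficient of $t^{\ell+1}$ in $F$ is then $4B$.
\end{Lemma}

\begin{proof}
Let $w=2\Lambda=\sum f_i\p_i$, $N=\sum f_i$ and $Q=\sum f_i\chi_i$. Thus $Q$ is the polynomial of degree $<\ell$ with $Q(\rho_i)=F_i(\rho_i)$. We have $L_w\theta_P=0$ for $P\in\cP$, and for $j\ne i$
\[
\p_jf_i=\frac{f_i}{\rho_i-\rho_j},\qquad \p_j\chi_i=-\frac{\chi_i-\chi_j}{\rho_i-\rho_j}.
\]
When we differentiate \eqref{model}, the terms with $d\rho_id\rho_j$ and $\theta_i\theta_j$, $i\ne j$, cancel in pairs. What remains is
\[
4g\,\nabla\Lambda=L_wg=\sum_i(\p_iN)\Big(\frac{d\rho_i^2}{f_i}+f_i\theta_i^2\Big)-g_c\,Q(A_c).
\]
So, with $b=4B$ and a constant $b_0$, equation \eqref{ext} is equivalent to
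\begin{equation}\label{two}
\p_iN=b(\rho_i+\mu)+b_0,\qquad Q(A_c)+\chi(A_c)(bA_c+b\mu+b_0)=0 .
\end{equation}

The sum $\sum_i\rho_i^k/\Delta_i$ equals $0$ for $0\le k<\ell-1$. For $k=\ell-1,\ell,\ell+1$ it equals $1$, $\mu$, $\frac12(\mu^2+\sum\rho_i^2)$ respectively. Hence the first equation of \eqref{two} says that, for a constant $b_1$, the functions
$G_i=F_i-bt^{\ell+1}-b_0t^\ell-b_1t^{\ell-1}$ satisfy $\sum G_i(\rho_i)/\Delta_i=0$.

This holds if all $G_i$ equal one polynomial of degree $\le\ell-2$. Conversely, it implies that the polynomial $G$ interpolating the values $G_i(\rho_i)$ has degree $\le\ell-2$. Then $\p_iG$ has the $\ell-1$ roots $\rho_j$, $j\ne i$, and so vanishes. Thus $G$ has constant coefficients, and $G_i=G$.

So the first equation of \eqref{two} means that all $F_i$ equal one polynomial $F=bt^{\ell+1}+b_0t^\ell+\dots$. Division with remainder gives $F=\chi\cdot(bt+b\mu+b_0)+Q$. The second equation is therefore $F(A_c)=0$.
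\end{proof}

\subsection{Both $A$ and $A_2$ satisfy \eqref{ext}}\label{large}

\begin{Lemma}\label{zero}
Let $A$ be the tensor of a non-affine c-projective field $v$. Suppose that $A$ and $A_2=L_vA+A^2$ satisfy \eqref{ext} with the same $B$. Then $\nabla\Lambda=B(A+\tr A)$.
\end{Lemma}

\begin{proof}
We compute the Hessian of $\tr A_2=v(f)+\tr A^2$, where $f=\tr A$. Write $\equiv$ for equality modulo functional multiples of $g$. Put $\nu=Bf+m$ and $T(X,Y)=\re\big(h(X,\Lambda)h(Y,\Lambda)\big)$. Then $\nabla df=2g(\nu+BA)$. By \eqref{tensor} and \eqref{conn},
\[
\nabla d(vf)=L_v(\nabla df)+df\circ L_v\nabla
\equiv2g\big(BL_vA-\nu A-BfA-BA^2\big)-4T .
\]
By \eqref{main}, $\grad\tr A^2=4A\Lambda$ and
\[
\nabla_X(A\Lambda)=h(\Lambda,X)\Lambda+h(\Lambda,\Lambda)X+(\nu A+BA^2)X .
\]
Hence $\nabla d\tr A^2\equiv4T+4g(\nu A+BA^2)$. Adding, we find
\[
\nabla d\tr A_2\equiv2g(mA+BA_2).
\]
But \eqref{ext} for $A_2$ gives $\nabla d\tr A_2\equiv2g\,BA_2$. So $mA$ is scalar, and $m=0$.
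\end{proof}

\subsubsection{The case $B\ne0$}\label{Bne}

By Lemma \ref{zero}, $L_\Lambda g=2B\,g(A+\tr A)=-2B\,L_vg$. The field $\Lambda$ is holomorphic, since $\nabla\Lambda$ is complex-linear. So $v+\Lambda/(2B)$ is a Killing field. By Lemma \ref{pol}, we are in the Polynomial Case.

Conversely, let a solution $A$ satisfy \eqref{ext}. Then $\Lambda$ is holomorphic, and its tensor is $-2BA$ plus a constant. So $\Lambda$ is c-projective, and it is not affine if $B\ne0$ and $A$ is not parallel. By Lemma \ref{pol}, this applies to the metrics of the Polynomial Case.

\subsubsection{The case $B=0$}\label{Bzero}

By Lemma \ref{zero}, the field $\Lambda\ne0$ is now parallel.

\begin{Lemma}\label{cone}
Suppose that $\Lambda$ is parallel and nonzero for some $A\in\cA$. Then near every point there is a vector field $\xi$ with $\nabla\xi=\Id$.
\end{Lemma}

\begin{proof}
Consider the real functions $c_j=h(A^j\Lambda,\Lambda)$, $j\ge0$. In the coordinates of (C), $4c_j=\sum f_i\rho_i^j$, so they do not all vanish identically. Let $c_r$ be the first one that does not. With a formal real variable $\tau$, put
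\[
R=\sum_{j\ge0}\tau^jA^j,\qquad Y=R\Lambda,\qquad c=h(Y,\Lambda)=c_r\tau^r+\dots,\qquad \alpha(X)=\tau h(Y,X).
\]
Since $\nabla_XR=\tau R(\nabla_XA)R$ and $\nabla\Lambda=0$, equation \eqref{main} gives
\begin{equation}\label{Y}
\nabla_XY=\alpha(X)Y+\tau c\,RX .
\end{equation}
Taking the product with $\Lambda$, we get $dc=O(\tau^{r+1})$. So $c_r$ is a nonzero constant. Also by \eqref{Y},
\[
d\alpha(X,X')=\tau h(\nabla_XY,X')-\tau h(\nabla_{X'}Y,X)
=\tau^2c\,\big(h(RX,X')-h(RX',X)\big).
\]
The right-hand side is $O(\tau^{r+2})$. By the Poincar\'e lemma there are local complex-valued functions $s_j$ such that $s=s_1\tau+\dots+s_{r+1}\tau^{r+1}$ satisfies $ds=\alpha+O(\tau^{r+2})$. Then \eqref{Y} yields
\[
\nabla_X(e^{-s}Y)=c_r\tau^{r+1}X+O(\tau^{r+2}).
\]
We take for $\xi$ the coefficient of $\tau^{r+1}$ in $e^{-s}Y$, divided by $c_r$.
\end{proof}

Now let $\xi$ and $\Lambda$ be any fields with $\nabla\xi=\Id$ and $\nabla\Lambda=0$. The function $u=h(\xi,\Lambda)$ has $du=h(\cdot,\Lambda)$. So $u$ and $u\xi$ are holomorphic, and
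\begin{equation}\label{A0}
L_{u\xi}\,g=g(A_0+\tr A_0),\qquad A_0X=h(X,\Lambda)\xi+h(X,\xi)\Lambda .
\end{equation}
The tensor $A_0$ solves \eqref{main} with the given $\Lambda$. Hence $u\xi$ is c-projective, and it is not affine if $\Lambda\ne0$. In our situation, \eqref{conn} shows that $v+u\xi$ is affine.

It remains to choose coordinates. Rescale $v$ so that $h(\Lambda,\Lambda)\in\{0,\pm1\}$. Since $\nabla\xi=\Id$ and $n\ge2$, the fields $\xi$ and $\Lambda$ are independent over $\C$ on an open dense set. They are holomorphic and $[\Lambda,\xi]=\Lambda$. So there are holomorphic coordinates in which $\xi=\sum z_j\p_{z_j}$ and $\Lambda=\p_{z_1}$.

The function $u$ is homogeneous of degree one, with $du\ne0$ and $\p_{z_1}u=h(\Lambda,\Lambda)$. We may therefore assume that $u=\pm z_1$ if $h(\Lambda,\Lambda)=\pm1$, and that $u=z_2$ if $\Lambda$ is null. The function $\Phi=h(\xi,\xi)$ is a K\"ahler potential. It satisfies $\Phi(\lambda z)=|\lambda|^2\Phi(z)$ and $\p_{z_1}\Phi=\bar u$. This is the Cone Case.

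Conversely, for these potentials the Christoffel symbols $\Gamma^l_{ij}=h^{l\bar k}\Phi_{ij\bar k}$ satisfy $\Gamma^l_{ij}z_j=0$ and $\Gamma^l_{i1}=0$. So $\nabla\xi=\Id$ and $\nabla\p_{z_1}=0$, and \eqref{A0} applies.

\section{Proof of Theorem \ref{th2}}\label{pr2}

\subsection{The Riccati Case}

The data are not polynomial. By (D) and Lemma \ref{pol}, $\cA$ is therefore spanned by $\Id$ and $A$. So every c-projective field is a multiple of $v$ plus a field $z$ with $L_zg=\lambda g$, $\lambda\in\R$.

Formula \eqref{action} for $z$ gives $L_zA=\alpha A+\beta$ with constants $\alpha,\beta$. Hence
\[
z(\rho_i)=\alpha\rho_i+\beta,\qquad z(\Delta_i)=(\ell-1)\alpha\Delta_i,\qquad z(f_i)=(2\alpha-\lambda)f_i ,
\]
where the last equality comes from $f_i=g^{-1}(d\rho_i,d\rho_i)$. Together with \eqref{ode}, this gives the polynomial identity
\[
(\alpha t+\beta)\big((\ell+1)t-\kappa\big)=\big((\ell+1)\alpha-\lambda\big)\,q(t).
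\]
The leading coefficients show that $\lambda=0$, so $z$ is a Killing field. If $\alpha=0$, then $\beta=0$. If $\alpha\ne0$, then $q(\kappa/(\ell+1))=0$ and $\beta/\alpha$ is determined.

Let $\alpha=\beta=0$, so that $z$ preserves $A$, $J$ and $g$. As in the proof of Lemma \ref{ric}, $z$ projects to a Killing field $z_c$ of $S$ preserving $A_c$, and $z(\rho_i)=0$, $L_z\theta_P=0$. Conversely, for every such $z_c$ the forms $L_{z_c}\alpha_P$ are closed. So these equations define a lift of $z_c$, unique up to $\ell$ constants, which is a Killing field. This gives the dimension $\ell+d$.

Let $\hat g$ be a K\"ahler metric in the class of $g$. Its parallel solutions are scalar. Otherwise all of its solutions would be parallel, so that all metrics in the class would have the same connection, and $A$ would be parallel. Hence $v$ is affine for $\hat g$ if and only if the corresponding element of $\cA$ is an eigenvector of $\mathcal L$. The identity is not an eigenvector. If $A+c$ is the tensor of $v$, then
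\[
\mathcal L(A-r)=(c-r)(A-r)-q(r).
\]
So the eigenvectors are the multiples of $A-r$ with real $r$ and $q(r)=0$. Since $q(\rho_i)\ne0$, such an eigenvector is nondegenerate exactly when $r$ is not an eigenvalue of $A_c$.

\subsection{The Polynomial Case and the Cone Case}

In the Polynomial Case, $A$ satisfies \eqref{ext} with $B\ne0$. So does every solution, with the same $B$: this is clear if $\dim\cA=2$, and follows from (D) otherwise. By \S\ref{Bne}, all fields $\grad\tr A'$ are c-projective, and each non-affine c-projective field is such a gradient plus a Killing field. An affine field is a difference of two non-affine ones, so it has this form as well.

In the Cone Case, the solutions $\Id$, $h(\cdot,\Lambda)\Lambda$ and $A_0$ are independent, and $A_0$ satisfies \eqref{ext} with $B=0$. By (D), so does every solution. By Lemma \ref{zero}, the field $\Lambda'$ of any c-projective vector field is parallel. The claim now follows from \eqref{A0} and \eqref{conn}, because the holomorphic functions with parallel differential are the functions $h(\xi,\Lambda')+\mathrm{const}$, and constant multiples of $\xi$ are affine. Theorem \ref{th2} is proved.

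We have also seen that the non-scalar solutions do not satisfy \eqref{ext} in Case 1, satisfy it with $B\ne0$ in Case 2, and satisfy it with $B=0$ in Case 3. So the cases exclude each other, which completes the proof of Theorem \ref{th1}.

\section{Proof of Theorem \ref{th3}}

\subsection{The curvature at a nonlinearizable zero}

We use the following facts from \cite[\S2]{CEMN}. Let $\mathfrak g=\mathfrak{gl}(n+1,\C)/\C\cdot\Id$, and let $P\subset\mathrm{PGL}(n+1,\C)$ be the stabilizer of a line $\C e_0$, with Lie algebra $\mathfrak p$. A c-projective structure has a canonical $\mathfrak g$-valued Cartan connection $\varpi$ on a principal $P$-bundle $\pi:\mathcal G\to M$. A c-projective field $v$ lifts to a $P$-invariant field $\hat v$ with $L_{\hat v}\varpi=0$. The curvature $K$ is horizontal, and vanishes exactly for flat structures. Its leading part is the Weyl tensor $W$, of type $(1,3)$. If $W\equiv0$, then $K$ is a tensor of type $(0,3)$. These tensors are preserved by $v$.

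Let $v(o)=0$ and $b\in\pi^{-1}(o)$. Then $X=\varpi(\hat v(b))$ lies in $\mathfrak p$, and we represent it by a matrix with $Xe_0=0$. Changing $b$ conjugates $X$ by an arbitrary element of $P$. For $\eta\in\mathfrak g$, let $\exp_b\eta$ be the image of $b$ under the time-one flow of $\varpi^{-1}(\eta)$.

Suppose that $e_0$ is not in the image of $X$. Then $X$ preserves a hyperplane $V$ complementary to $e_0$. So $\Ad(e^{tX})$ preserves the complement $\mathfrak g_-=\{\eta:\eta V=0,\ \eta e_0\in V\}$ of $\mathfrak p$. The flow of $v$ sends $\pi\exp_b\eta$ to $\pi\exp_b(\Ad(e^{tX})\eta)$. Thus $v$ is linear in the chart $\pi\circ\exp_b:\mathfrak g_-\to M$.

The first part of Theorem \ref{th3} therefore follows from the next lemma, applied to $W$ and, in the analytic case, then to $K$.

\begin{Lemma}
Suppose that $e_0=Xe_1$ for some $e_1$. Then every tensor field $T$ of type $(p,p')$ with $p'>2p$ and $L_vT=0$ vanishes to infinite order at $o$.
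\end{Lemma}

\begin{proof}
Choose a hyperplane $V\ni e_1$ complementary to $e_0$. Then $V=\C e_1\oplus U$, where $U=\{y\in V:Xy\in V\}$. Define $\eta$ by $\eta e_0=e_1$ and $\eta V=0$, and put $\gamma(s)=\exp_b(s\eta)$ for small real $s$.

Since $L_{\hat v}\varpi=0$, the function $X(s)=\varpi(\hat v(\gamma(s)))$ solves the equation $X'=[X,\eta]-K(X,\eta)$. Consider $\Ad(e^{-s\eta})X$. It acts by
\[
e_0\mapsto se_0-s^2e_1,\qquad e_1\mapsto e_0-se_1,\qquad y\mapsto Xy\quad(y\in U).
\]
So it equals $-s^2\eta+Y(s)$ with $Y(s)\in\mathfrak p$, and the curvature term vanishes on it. By uniqueness, it coincides with $X(s)$. In particular, $v$ is tangent to the curve $c=\pi\circ\gamma$, and equals $-s^2\p_s$ on it.

The frame $\gamma(s)$ identifies $T_{c(s)}M$ with $\mathfrak g/\mathfrak p\cong V$, and $c'(s)$ with $e_1$. The element $Y(s)$ acts on this space as $Z_0+Z_1-sH$. Here $H$ equals $2$ on $\C e_1$ and $1$ on $U$. The operators $Z_0,Z_1$ vanish on $\C e_1$, and on $U$ they are the components of $X$ with values in $U$ and in $\C e_1$. Thus $[H,Z_0]=0$ and $[H,Z_1]=Z_1$. In this frame, the Lie derivative of a tensor along $c$ is $-s^2\p_s-Y(s)$.

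Assume that the Taylor series of $T$ at $o$ is nonzero. Let $I$ be the ideal of formal power series vanishing on $c$; it is preserved by $v$. Let $k\ge0$ be the largest integer such that all components of $T$ lie in $I^k$. The class of $T$ modulo $I^{k+1}$ is a nonzero $v$-invariant power series $\zeta(s)$ with values in the finite-dimensional real space
\[
E=S^k(V/\R e_1)^*\otimes V^{\otimes p}\otimes(V^*)^{\otimes p'} .
\]
It satisfies $s^2\zeta'=(sH-Z_0-Z_1)\zeta$.

On $E$ the operator $H$ is diagonalizable, with eigenvalues at most $2p-p'-k<0$. Let $\sum_{j\ge j_0}\zeta_js^j$, with $\zeta_{j_0}\ne0$, be the nonzero component of $\zeta$ belonging to the lowest possible eigenvalue $\lambda$. Since $Z_1$ raises eigenvalues, it does not enter the equation for this component. Comparing coefficients, we get
\[
Z_0\zeta_{j_0}=0,\qquad Z_0\zeta_{j+1}=(\lambda-j)\zeta_j\quad(j\ge j_0).
\]
All the numbers $\lambda-j$ are nonzero. So $\zeta_{j_0}$ lies in the kernel of $Z_0$ and in the image of every power of $Z_0$. In finite dimension this forces $\zeta_{j_0}=0$, a contradiction.
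\end{proof}

\subsection{The smooth examples}

Take a nonzero smooth real function $\beta$ supported in $(-1,1)$. For $x\in\C$ with $|x|<\frac12$, put
\[
\psi(x)=\beta\big(\im\tfrac1x\big)\,e^{-2\re(1/x)}\ \text{ if }\re x>0,\qquad \psi(x)=0\ \text{ otherwise}.
\]
Where $\psi\neq0$ we have $\re(1/x)\ge|1/x|-1$. So $\psi$ is smooth and vanishes to infinite order at $0$. It is not real-analytic on any disc around $0$. Its derivative along the flow $\dot x=-x^2$ is $-2\psi$.

To recognize nonlinearizable fields, note that the zero set of a linear field has codimension equal to the rank of its differential.

\subsubsection{An example for every $n\ge2$}

In coordinates $(x,y_2,\dots,y_n)$ near $o=0$, let
\[
v=-x^2\p_x+(1-x)\sum_jy_j\p_{y_j},\qquad
\Pi=x^{-6}\psi(x)\,y_2^3\;dx\otimes dx\otimes\p_{y_2}.
\]
The field $v$ is c-projective for the flat connection $\nabla^0$. The five factors $x^{-6}$, $\psi$, $y_2^3$, $dx\otimes dx$ and $\p_{y_2}$ contribute to $L_v\Pi$ as follows:
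\[
L_v\Pi=\big(6x-2+3(1-x)-4x-(1-x)\big)\Pi=0 .
\]
So $v$ is c-projective for $\nabla^0+\Pi$. Its zero $o$ is isolated, while $dv_o$ has a kernel. Hence $v$ is not linearizable.

For a flat structure, the trace-free part of the Christoffel symbols in holomorphic coordinates is holomorphic. Here this part is $\Pi$, which is not holomorphic in any neighbourhood of $o$.

\subsubsection{A K\"ahler example for $n\ge5$}

Near $o=(0,1,0,\dots,0)$, take the potential
\[
\Phi=|z_1|^2+2\im(z_2\bar z_3)+2\re(z_4\bar z_5)+|z_4|^2\,\psi(z_3/z_2)+\sum_{j>5}|z_j|^2 .
\]
It belongs to Case 3(a) of Theorem \ref{th1}. It is preserved by $k=z_3\p_{z_2}+z_4\p_{z_4}-z_5\p_{z_5}$, so $v=z_1\xi+k$ is c-projective. Near $o$ the zero set of $v$ is $\{z_1=z_3=z_4=z_5=0\}$, whereas $dv_o$ has complex rank $3$. Hence $v$ is not linearizable.

On $\{z_4=0\}$ we have $h^{4\bar4}=0$, and $\Phi_{43\bar k}=0$ for $k\ne4$. So there the curvature component $R_{4\bar43\bar3}$ equals $\pm\p_{z_3}\p_{\bar z_3}\psi(z_3/z_2)$. It is nonzero at points arbitrarily close to $o$, because $\psi$ is not harmonic near $0$.

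A K\"ahler metric with flat c-projective structure has constant holomorphic sectional curvature \cite{CEMN}. Since $\p_{z_1}$ is parallel, that constant would be zero. So the structure is not flat in any neighbourhood of $o$. Theorem \ref{th3} is proved.

\end{document}
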